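\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of exact photoacoustic reconstruction\\ from reduced data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Do and Kunyansky showed that the Radon projections of a photoacoustic source
can be recovered exactly from half-time data on a closed Lipschitz surface
and, for suitably placed sources, from data on an open part of that surface.
The kernel of their formula is the density of a retarded single layer
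potential, which they obtain from time-domain scattering theory. We prove
their theorem without solving any boundary value problem. One weighted energy
inequality for smooth free-space waves, together with the Riesz
representation theorem, produces the kernel and locates its support in the
same step. The geometric part of the proof reduces to a one-line inequality,
valid in every dimension.
\end{abstract}

\section{Introduction}

In photo- and thermoacoustic tomography an electromagnetic pulse creates an
excess pressure $f$ in tissue, and detectors record the resulting sound. If
the sound speed equals $1$, the pressure satisfies
\[
\Box p\equiv p_{tt}-\Delta p=0,\qquad p(0,x)=f(x),\qquad p_t(0,x)=0,
\qquad t\ge0,\quad x\in\R^n .
\]
Throughout, $n\ge2$, $\Omega\subset\R^n$ is a bounded Lipschitz domain with
boundary $\Gamma$, $\Omega_0$ is an open subset of $\Omega$, and
$f\in C_0^\infty(\Omega_0)$. Functions are taken to be real. The
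\textbf{inverse source problem} is to find $f$ from the values $g(t,y)$ of
$p$ on an \textbf{observation surface} $S\subset\Gamma$.

The classical inversion formulas (see \cite{FPR,XW} and the survey
\cite{KK08}) call for a closed or unbounded surface, observed until sound has
crossed the whole domain. Do and Kunyansky \cite{DK} relaxed both
requirements. Our purpose is to give a short and self-contained proof of their
result.

Let $\Phi$ be the retarded fundamental solution of $\Box$. It is supported in
the cone $|x|\le t$ and is even in $x$; for $t\ge0$ its Fourier transform in
$x$ is $\sin(t|k|)/|k|$. The data are $g=G_t$, where
\[
G(t,y)\equiv\int\Phi(t,y-x)f(x)\,dx .
\]
The function $G$ is smooth near $\R\times\Gamma$, and
\begin{equation}\label{E:causal}
G(t,y)=0\quad\text{for }t<\dist(y,\supp f).
\end{equation}

\section{Statement of the problem}

Since the Radon transform has explicit inverses \cite{Natterer}, it is enough
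to find the projections
\begin{equation}\label{E:radon}
\Rad f(\tau,\omega)\equiv\int f(x)\,\delta(\tau-\omega\cdot x)\,dx
=\Rad f(-\tau,-\omega),\qquad |\omega|=1 .
\end{equation}
The theorem of \cite{DK}, stated there for $n=2,3$, expresses them as
\[
\Rad f(\tau,\omega)=\int_\R\int_\Gamma G(t,y)\,\varphi_\omega(\tau-t,y)\,dy\,dt .
\]
Here $\varphi_\omega$ is the unique density whose single layer potential
equals $\delta(t-\omega\cdot x)$ in $\Omega$, and $\varphi_\omega(t,y)=0$ for
$t<\omega\cdot y$. This vanishing is what allows the data to be reduced in
time and in space.

The difficulty is to show that such a density exists. In \cite{DK} existence
and uniqueness are quoted from the theory of retarded boundary integral
equations \cite[Section 3.3]{Sayas}. The density is then identified with a
jump of normal derivatives in a scattering problem, and its support is found
by a further energy argument for the scattered field. The quoted theory rests
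on operator estimates in the Laplace domain \cite{BH}; an alternative
treatment uses evolution equations in Hilbert space \cite{DS}. A second route
to the projections was found by Eller, Hoskins and Kunyansky \cite{EHK} for
smooth convex domains, and was used by Kuchment and Kunyansky \cite{KK24} for
half-time data on a sphere. It solves the exterior Dirichlet problem and
applies d'Alembert's formula to the Radon transform of the solution. That
derivation is short, but it takes the exterior solution as given, and it does
not cover Lipschitz boundaries.

We replace the solution of a boundary value problem by an inequality for waves
that already exist, namely smooth waves in free space. The inequality involves
only the region $t>\omega\cdot x$, so the kernel that it yields by duality has
the required support automatically. Beyond the properties of $\Phi$ listed
above, we use only the Riesz representation theorem and the trace theorem.

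The representation of the delta wave by a single layer, and its combination
with the symmetry in \eqref{E:radon}, are the ideas of \cite{DK}; an
approximate forerunner is \cite{Kun08}. Constructing a kernel by extending a
functional from the boundary values of free solutions is the idea of Lax's
proof that Green's function exists \cite{Lax}; see also \cite{GS}. Weighted
energy inequalities, and existence proofs based on them, are classical
\cite{Friedrichs}.

Section~\ref{S:density} constructs the density, Section~\ref{S:recovery}
derives the reconstruction formulas, and Section~\ref{S:sphere} specializes
them to circles and spheres.

\section{Single layer representation of a delta wave}\label{S:density}

By a \emph{density} we mean a distribution in $t$, with values in
$H^{-1/2}(\Gamma)$, that vanishes for large negative $t$. The trace theorem
says that restriction to $\Gamma$ maps $H^1(\R^n)$ boundedly onto
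$H^{1/2}(\Gamma)$, and that its kernel is the closure of
$C_0^\infty(\R^n\setminus\Gamma)$ \cite[Theorems 3.37 and 3.40]{McLean}. Hence
$H^{-1/2}(\Gamma)$ is the space of elements of $H^{-1}(\R^n)$ supported on
$\Gamma$. A density $\varphi$ is thus a distribution on $\R^{1+n}$ supported
on $\R\times\Gamma$, and its single layer potential is the convolution
$\Phi*\varphi$. It acts on any $h$ that is smooth near $\R\times\Gamma$ and
vanishes there for large $t$. The result $\langle\varphi,h\rangle$, also
written $\int_\R\int_\Gamma h\varphi$, depends only on $h|_{\R\times\Gamma}$.

For $F\in C_0^\infty(\R\times\Omega)$ consider the advanced wave
\[
u_F(t,y)\equiv\iint\Phi(s-t,x-y)F(s,x)\,dx\,ds .
\]
It is smooth, it satisfies $\Box u_F=F$, and its support meets each half-space
$t\ge c$ in a compact set. By the definition of convolution,
\begin{equation}\label{E:dual}
\langle\Phi*\varphi,F\rangle=\langle\varphi,u_F\rangle .
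\end{equation}

\subsection{An energy inequality}

Fix a unit vector $\omega$ and a function $\chi\in C_0^\infty(\R^n)$ equal to
$1$ near $\overline\Omega$. Moving the origin only shifts time in the wave
$\delta(t-\omega\cdot x)$, so in this section we may assume that
$\omega\cdot x\ge1$ on $\supp\chi$. With $s_+=\max(s,0)$, put
\[
m\equiv(t-\omega\cdot x)_+,\qquad \theta\equiv t_+^3m^2,\qquad
Q\equiv\{(t,x):\ x\notin\overline\Omega,\ t>0,\ t>\omega\cdot x\}.
\]
Write $\partial=(\partial_t,\nabla)$, and let $\|\cdot\|$ be the norm in
$L^2(Q)$. On $Q$ we have
\begin{equation}\label{E:weight}
\theta_t-|\nabla\theta|=3t^2m^2 ,
\end{equation}
and we define there the vector-valued differential operator
\begin{equation}\label{E:L}
Lh\equiv\frac{\partial(\theta h_t)}{tm}
=t^2m\,\partial h_t+(3tm+2t^2,\,-2t^2\omega)\,h_t .
\end{equation}
Call a pair $F\in C_0^\infty(\R\times\Omega)$, $h\in C_0^\infty(\R^{1+n})$
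\emph{admissible} if $h=u_F$ near $[0,\infty)\times\Gamma$. Admissible pairs
form a vector space.

\begin{lemma}\label{T:energy}
Every admissible pair satisfies
$\displaystyle\Big|\iint mF\Big|\le\sqrt2\,\|\nabla\chi\|_{L^2(\R^n)}\,\|Lh\|$.
\end{lemma}

\begin{proof}
Let $u=u_F$. Outside $\overline\Omega$ we have $\Box u=0$. The $C^1$ function
$\theta(u_t-h_t)$ has compact support and vanishes near $\R\times\Gamma$, so
we may test this equation against it, with no boundary terms:
\[
\iint_Q\big[u_t(\theta u_t)_t-\nabla u\cdot\nabla(\theta u_t)\big]
=\iint_Q\big[u_t(\theta h_t)_t-\nabla u\cdot\nabla(\theta h_t)\big].
\]
The right side is at most $\|tm\,\partial u\|\,\|Lh\|$. The integrand on the
left equals
\[
\tfrac12\theta_t|\partial u|^2-u_t\nabla\theta\cdot\nabla u
+\tfrac12\partial_t\big[\theta(u_t^2-|\nabla u|^2)\big].
\]
The last term integrates to zero in $t$. By \eqref{E:weight}, the first two
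add up to at least $\frac32t^2m^2|\partial u|^2$. Therefore
\begin{equation}\label{E:energy}
\|tm\,\partial u\|\le\|Lh\| .
\end{equation}
Next, $\Box m=0$ and $\nabla m=-\omega m_t$ give
$\Box(\chi m)=\partial_t(m\,\omega\cdot\nabla\chi)-\operatorname{div}(m\nabla\chi)$
in the sense of distributions. Hence
\[
\iint mF=\iint\chi m\,\Box u=\iint m\,\nabla\chi\cdot(\nabla u-\omega u_t).
\]
The factor $m\nabla\chi$ vanishes outside $Q\cap\{t\ge1\}$, and
$\int_1^\infty t^{-2}dt=1$. By the Cauchy--Schwarz inequality the last
integral is at most $\sqrt2\,\|\nabla\chi\|_{L^2(\R^n)}\|tm\,\partial u\|$ in
absolute value. Now apply \eqref{E:energy}.
\end{proof}

\subsection{Existence and uniqueness of the density}

By Lemma~\ref{T:energy}, the rule $Lh\mapsto\iint mF$, for admissible $(F,h)$,
is a well-defined bounded linear functional on a subspace of
$L^2(Q;\R^{1+n})$. The Riesz theorem, applied on the closure of this subspace,
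represents it by some $V\in L^2(Q;\R^{1+n})$. Thus the distribution
\[
\langle\xi,h\rangle\equiv\iint_QV\cdot Lh,\qquad h\in C_0^\infty(\R^{1+n}),
\]
is supported in $\overline Q\subset\{t\ge0,\ t\ge\omega\cdot x\}$ and
satisfies
\begin{equation}\label{E:riesz}
\langle\xi,h\rangle=\iint mF\qquad\text{for all admissible }(F,h).
\end{equation}

We use \eqref{E:riesz} twice. First, the pair $(0,h)$ is admissible whenever
$h$ vanishes near $\R\times\Gamma$, so $\xi$ is supported on $\R\times\Gamma$.
Since $L$ contains at most one derivative in $x$, it follows from \eqref{E:L}
that
\[
|\langle\xi,a(t)b(x)\rangle|=|\langle\xi,a\chi b\rangle|
\le C\,\big\|(1+|t|)^3(|a'|+|a''|)\big\|_{L^2(\R)}\,\|b\|_{H^1(\R^n)}
\]
for test functions $a$ and $b$. So $\xi$ is a density, tempered in $t$.
Second, for any $F$ we may take $h$ to be $u_F$ cut off smoothly in the region
$t<-1$. Then \eqref{E:dual} and \eqref{E:riesz} give $\Phi*\xi=m$ in
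$\R\times\Omega$. As $m_{tt}=\delta(t-\omega\cdot x)$, the density
$\varphi_\omega\equiv\xi_{tt}$ proves the first assertion of

\begin{proposition}[{\cite[Proposition 2]{DK}}]\label{T:density}
For each unit vector $\omega$ there is a tempered density $\varphi_\omega$
such that
\begin{equation}\label{E:density}
\Phi*\varphi_\omega=\delta(t-\omega\cdot x)\ \text{ in }\R\times\Omega,
\qquad
\supp\varphi_\omega\subset\{(t,y)\in\R\times\Gamma:\ t\ge\omega\cdot y\}.
\end{equation}
Any density with the same potential in $(-\infty,T)\times\Omega$ coincides
with $\varphi_\omega$ for $t<T$.
\end{proposition}

\begin{proof}[Proof of uniqueness]
Let $\psi$ be a density whose potential $w=\Phi*\psi$ vanishes in
$(-\infty,T)\times\Omega$. Mollifying in time with kernels supported in $t>0$,
we may assume that $\psi\in C^\infty(\R;H^{-1}(\R^n))$. Since
$|\sin(t|k|)|/|k|\le(1+t)/(1+|k|)$, we have $w\in C^\infty(\R;L^2(\R^n))$, and
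then $\Delta w=w_{tt}-\psi$ gives $w\in C^\infty(\R;H^1(\R^n))$. For $t<T$ the
function $w_t$ vanishes in $\Omega$, so its trace is zero and
\[
\frac{d}{dt}\,\frac12\int_{\R^n}|\partial w|^2dx
=\langle\psi(t),w_t(t)\rangle=0 .
\]
As $w=0$ for large negative $t$, we get $w=0$, and hence $\psi=\Box w=0$, for
$t<T$.
\end{proof}

\section{From the data to the Radon projections}\label{S:recovery}

Let $T_0(\omega)$ and $T_1(\omega)$ be the minimum and the maximum of
$\omega\cdot x$ on $\overline\Omega$. Apply \eqref{E:dual} and
\eqref{E:density} to $F=a(t)f(x)$ with $a\in C_0^\infty(\R)$. Here
$u_F(t,y)=\int a(\tau)G(\tau-t,y)\,d\tau$, so
\[
\int a(\tau)\,\Rad f(\tau,\omega)\,d\tau
=\int a(\tau)\,\big\langle\varphi_\omega(t,y),G(\tau-t,y)\big\rangle\,d\tau .
\]
The two functions multiplying $a$ are smooth in $\tau$, and therefore equal.
Replacing $t$ by $\tau-t$, and reading off the supports from \eqref{E:causal}
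and \eqref{E:density}, we obtain

\begin{theorem}[{\cite[Theorem 3, Corollary 4]{DK}}]\label{T:main}
For all $f\in C_0^\infty(\Omega_0)$, $|\omega|=1$ and $\tau\in\R$,
\begin{align}
\Rad f(\tau,\omega)&=\int_\R\int_\Gamma G(t,y)\,\varphi_\omega(\tau-t,y)\,dy\,dt,
\label{E:G}\\
\partial_\tau\Rad f(\tau,\omega)&=\int_\R\int_\Gamma g(t,y)\,\varphi_\omega(\tau-t,y)\,dy\,dt.
\label{E:g}
\end{align}
Both integrands are supported in the compact set
\begin{equation}\label{E:K}
K\equiv\{(t,y)\in\R\times\Gamma:\ \dist(y,\supp f)\le t\le\tau-\omega\cdot y\}.
\end{equation}
In particular, the integration in $t$ runs only over $[0,\tau-T_0(\omega)]$.
\end{theorem}

Thus data recorded after a time $T$ do not enter the formulas when
$\tau<T_0(\omega)+T$. The value at $\tau=T_0(\omega)+T$ follows by continuity,
so the data on $[0,T]$ suffice for all $\tau\le T_0(\omega)+T$.

\subsection{Temporally reduced data}

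Put $T_{\rm med}(\omega)\equiv\frac12(T_0(\omega)+T_1(\omega))$.

\begin{theorem}[{\cite[Theorem 6]{DK}}]\label{T:time}
The data on $[0,\frac12\diam\Omega]\times\Gamma$ give all Radon projections
of $f$: by \eqref{E:G} for $\tau\le T_{\rm med}(\omega)$, and by the symmetry
\eqref{E:radon} for $\tau>T_{\rm med}(\omega)$.
\end{theorem}

\begin{proof}
We have $T_{\rm med}(\omega)-T_0(\omega)\le\frac12\diam\Omega$. If
$\tau>T_{\rm med}(\omega)$, then
$-\tau<-T_{\rm med}(\omega)=T_{\rm med}(-\omega)$.
\end{proof}

\subsection{Spatially reduced data}

The integration over $\Gamma$ in \eqref{E:G} and \eqref{E:g} may be restricted
to $S$ whenever
\begin{equation}\label{E:crit}
\tau\le\omega\cdot y+\dist(y,\Omega_0)\qquad\text{for all }y\in\Gamma\setminus S.
\end{equation}
Indeed, \eqref{E:crit} persists on the closure of $\Gamma\setminus S$. Also
$\dist(y,\Omega_0)<\dist(y,\supp f)$ on $\Gamma$, because $\supp f$ is a
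compact subset of the open set $\Omega_0$. So the set $K$ in \eqref{E:K} does
not meet $\R\times\overline{\Gamma\setminus S}$.

Write $x=(x',x_n)$, and suppose that for some $\alpha>0$ and $\beta\in\R$
\begin{equation}\label{E:geom}
\Gamma\setminus S\subset\{y:\ |y'|\le\alpha,\ y_n\ge\beta\},\qquad
\Omega_0\subset\{x:\ x_n<\beta-\alpha\}.
\end{equation}
This includes ``geometry \#1'' of \cite{DK}, as well as the open circular and
open spherical geometries treated there. Define
\[
\sigma(\omega)\equiv\beta\omega_n+\alpha(1-|\omega'|).
\]

\begin{theorem}[{cf.\ \cite[Propositions 7, 8 and 10]{DK}}]\label{T:space}
Under \eqref{E:geom}, formulas \eqref{E:G} and \eqref{E:g} hold with $S$ in
place of $\Gamma$ for all $\omega$ and all $\tau\le\sigma(\omega)$. These
values and the symmetry \eqref{E:radon} give all Radon projections of $f$. For
$\omega_n>0$, only the values with $\tau\le-\sigma(-\omega)$ are needed.
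\end{theorem}

\begin{proof}
For $y\in\Gamma\setminus S$,
\[
\omega\cdot y+\dist(y,\Omega_0)\ge(\omega_ny_n-\alpha|\omega'|)+(y_n-\beta+\alpha)
=\sigma(\omega)+(1+\omega_n)(y_n-\beta)\ge\sigma(\omega),
\]
so \eqref{E:crit} holds for $\tau\le\sigma(\omega)$. Every hyperplane is given
by a pair $(\tau,\omega)$ with $\omega_n\le0$. Since
$\sigma(\omega)+\sigma(-\omega)=2\alpha(1-|\omega'|)\ge0$, either
$\tau\le\sigma(\omega)$ or $-\tau<-\sigma(\omega)\le\sigma(-\omega)$. In the
second case we use the pair $(-\tau,-\omega)$.
\end{proof}

\section{The circle and the sphere}\label{S:sphere}

Let $\Omega$ be the unit ball, let $0<\mu<\pi/2$, and put
\[
S=\{y\in\Gamma:\ y_n\le\cos\mu\},\qquad
\Omega_0=\{x\in\Omega:\ x_n<\cos\mu-\sin\mu\}.
\]
Then \eqref{E:geom} holds with $\alpha=\sin\mu$ and $\beta=\cos\mu$. If
$\omega_n=-\cos\nu$ with $0\le\nu\le\pi$, then
\[
\sigma(\omega)=\sin\mu-\cos(\mu-\nu),\qquad
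-\sigma(-\omega)=-\sin\mu-\cos(\mu+\nu).
\]
These are the endpoints of the intervals in
\cite[Corollary 9, Proposition 10]{DK}. The data can also be reduced in space
and in time at once.

\begin{corollary}
In this geometry, formula \eqref{E:G} and the symmetry \eqref{E:radon} give
all Radon projections of $f$ from the data on $[0,2-\sin\mu]\times S$.
\end{corollary}

\begin{proof}
Since $T_0=-1$, it suffices to describe each hyperplane by a pair with
$\tau\le\sigma(\omega)$ and $\tau\le1-\sin\mu$. By Theorem~\ref{T:space} we
can meet the first condition. If the second fails, then
$-\tau<\sin\mu-1\le\sigma(-\omega)$ and $-\tau<0$, so the pair
$(-\tau,-\omega)$ meets both.
\end{proof}

For $\mu=\pi/4$ the source may fill the lower half of the ball, and the
observation time is $2-1/\sqrt2$, as in \cite{DK}. Finally, the uniqueness in
Proposition~\ref{T:density} identifies our $\varphi_\omega$ with the density
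of \cite{DK} for $t<T_1(\omega)$. The series and fast algorithms developed
there for the circle and the sphere, which we do not rederive, therefore
compute the same kernel.

\begin{thebibliography}{99}

\bibitem{BH} A.~Bamberger and T.~Ha Duong, Formulation variationnelle
espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une
onde acoustique (I), \emph{Math. Methods Appl. Sci.} \textbf{8} (1986),
405--435.

\bibitem{DK} N.~Do and L.~Kunyansky, Theoretically exact photoacoustic
reconstruction from spatially and temporally reduced data, \emph{Inverse
Problems} \textbf{34} (2018), 094004. Statement numbers refer to
arXiv:1806.08412.

\bibitem{DS} V.~Dom\'inguez and F.-J.~Sayas, Some properties of layer
potentials and boundary integral operators for the wave equation,
arXiv:1110.4399.

\bibitem{EHK} M.~Eller, P.~Hoskins and L.~Kunyansky, Microlocally accurate
solution of the inverse source problem of thermoacoustic tomography,
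arXiv:2004.07364.

\bibitem{FPR} D.~Finch, S.~K.~Patch and Rakesh, Determining a function from
its mean values over a family of spheres, \emph{SIAM J. Math. Anal.}
\textbf{35} (2004), 1213--1240.

\bibitem{Friedrichs} K.~O.~Friedrichs, Symmetric hyperbolic linear
differential equations, \emph{Comm. Pure Appl. Math.} \textbf{7} (1954),
345--392.

\bibitem{GS} P.~R.~Garabedian and M.~Shiffman, On solution of partial
differential equations by the Hahn--Banach theorem, \emph{Trans. Amer. Math.
Soc.} \textbf{76} (1954), 288--299.

\bibitem{KK08} P.~Kuchment and L.~Kunyansky, Mathematics of thermoacoustic
tomography, \emph{European J. Appl. Math.} \textbf{19} (2008), 191--224.

\bibitem{KK24} P.~Kuchment and L.~Kunyansky, Half-time range description for
the free space wave operator and the spherical means transform,
arXiv:2410.14999.

\bibitem{Kun08} L.~Kunyansky, Thermoacoustic tomography with detectors on an
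open curve: an efficient reconstruction algorithm, arXiv:0807.1355.

\bibitem{Lax} P.~D.~Lax, On the existence of Green's function, \emph{Proc.
Amer. Math. Soc.} \textbf{3} (1952), 526--531.

\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge University Press, 2000.

\bibitem{Natterer} F.~Natterer, \emph{The Mathematics of Computerized
Tomography}, Wiley, 1986.

\bibitem{Sayas} F.-J.~Sayas, \emph{Retarded Potentials and Time Domain
Boundary Integral Equations: A Road Map}, Springer, 2016.

\bibitem{XW} M.~Xu and L.~V.~Wang, Universal back-projection algorithm for
photoacoustic computed tomography, \emph{Phys. Rev. E} \textbf{71} (2005),
016706.

\end{thebibliography}

\end{document}
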